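\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A cumulant-free proof of the CLT for $\epsilon$-independence]{A Cumulant-Free Proof of the Graphon Central Limit Theorem for $\epsilon$-Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of C\'ebron, Oliveira Santos and Youssef for $\epsilon$-independent variables whose graphs converge to a graphon. The original proof rests on the moment-cumulant formula of Speicher and Wysocza\'nski. We replace that formula by a two-term identity which follows in one line from the commutation relations. The same identity handles non-identically distributed variables under a Lyapunov-type condition.
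\end{abstract}

\maketitle

\section{Introduction}

Classical and free independence can coexist in one family of noncommutative random variables, with a graph prescribing which pairs commute and which are free. This notion is due to M\l{}otkowski \cite{Mlo}, who called it $\Lambda$-freeness and obtained the $q$-Gaussian laws, $0\le q\le 1$, from a central limit theorem for it. Speicher and Wysocza\'nski \cite{SW} gave it the name $\epsilon$-independence and expressed its mixed moments through free cumulants, while Caspers and Fima \cite{CF} studied the associated products of operator algebras. C\'ebron, Oliveira Santos and Youssef \cite{CSY} then found the central limit along every convergent sequence of graphs. The purpose of this note is to derive their theorem directly from the definition of $\epsilon$-independence.

Let $\A$ be a unital $*$-algebra with a state $\tau$, and let $g=([n],E)$ be a simple graph. Given a sequence of labels $i\in[n]^p$, we call a pair of positions $s<t$ \emph{contractible} if
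\begin{align*}
 i_s=i_t\qquad\text{and}\qquad (i_s,i_r)\in E\ \text{ for all } s<r<t.
\end{align*}
Unital subalgebras $\A_1,\ldots,\A_n$ of $\A$ are \emph{$g$-independent} when the following two conditions hold.
\begin{enumerate}
 \item[(I1)] If $(u,v)\in E$, then $\A_u$ commutes with $\A_v$.
 \item[(I2)] If $p\ge1$ and $i\in[n]^p$ has no contractible pair, then $\tau(b_1\cdots b_p)=0$ for all centered $b_1\in\A_{i_1},\ldots,b_p\in\A_{i_p}$.
\end{enumerate}
This is the definition in \cite{SW,CSY}; the classical independence of adjacent subalgebras, which \cite{CSY} includes in (I1), follows from the case $p=2$ of (I2). Variables are $g$-independent if the unital subalgebras they generate are.

A \emph{graphon} is a symmetric measurable map $w:[0,1]^2\to[0,1]$. For a finite simple graph $f$, write $\Hom(f,g)$ for the set of graph homomorphisms from $f$ to $g$, and put
\begin{align*}
 \rho(f,g)=\frac{|\Hom(f,g)|}{n^{|V(f)|}},\qquad
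 \rho(f,w)=\int_{[0,1]^{V(f)}}\prod_{(u,v)\in E(f)}w(x_u,x_v)\,\mathrm{d}x.
\end{align*}
The notation $g_n\to w$ means that $\rho(f,g_n)\to\rho(f,w)$ for all such $f$. Finally, $P_2(p)$ is the set of pair partitions of $[p]$, which is empty for odd $p$. Two blocks $\{s,t\}$ and $\{s',t'\}$ with $s<s'<t<t'$ are said to \emph{cross}. The \emph{intersection graph} $f_\pi$ of $\pi\in P_2(p)$ has the blocks as vertices and the crossings as edges.

\begin{theorem}[{\cite[Theorem 1.1]{CSY}}]\label{thm: main}
Let $a$ be self-adjoint with $\tau(a)=0$ and $\tau(a^2)=1$. For each $n$, let $g_n$ be a simple graph on $[n]$, and let $a_1^{(n)},\ldots,a_n^{(n)}$ be $g_n$-independent self-adjoint variables with the law of $a$. If $g_n\to w$, then $S_n=n^{-1/2}\sum_{v\in[n]}a_v^{(n)}$ satisfies
\begin{align*}
 \lim_{n\to\infty}\tau(S_n^p)=\sum_{\pi\in P_2(p)}\rho(f_\pi,w)\qquad\text{for every }p\ge1.
\end{align*}
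These limits, which vanish for odd $p$, are the moments of a unique probability measure $\mu_w$ on $\R$. Thus $S_n$ converges in distribution to $\mu_w$.
\end{theorem}

Complete graphs give the classical central limit theorem, and edgeless graphs give the free one \cite{Voi}. The common law does not depend on $n$, as in the proof in \cite{CSY} and in the restatement \cite[Theorem 1.1]{CSY2}. Laws that vary with $n$ are covered by Theorem~\ref{thm: non iid} below.

The proof in \cite{CSY}, like its extension to products in \cite{CSY2}, starts from the moment-cumulant formula \cite[Theorem 5.2]{SW}. That formula is proved by defining a functional on an algebraic free product through free cumulants, checking its consistency with the formula for cumulants of products \cite[Theorem 11.12]{NS}, and identifying it with $\tau$. The argument of \cite{CSY} also uses a H\"older-type inequality for the trace and a comparison between injective and ordinary homomorphism densities. None of these tools is needed here. We move the two letters of a contractible pair together and split their product into its mean and its centered part. If their label occurs nowhere else, the centered part is alone with that label and contributes nothing, so the pair can be erased.

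Several ingredients are borrowed. Centering is the standard way to compute moments of free variables, and it is used in \cite[Section 3]{SW} to show that $\epsilon$-independence determines all mixed moments. We center one product at a time, so that only two terms appear and all letters stay centered. Erasing pairs one by one is modelled on Speicher's proof of the free central limit theorem \cite{Spe}, \cite[Lecture 8]{NS}, as is the count of negligible terms. The link between crossings and homomorphism densities comes from \cite{CSY}. The first two assertions of Lemma~\ref{lem: main} are known, being special cases of the formula in \cite{SW} (see also \cite{Mlo}); our contribution is their direct derivation and the shorter proof that results.

Section~\ref{sec: prelim} records the two-term identity, and Section~\ref{sec: proof} proves Theorem~\ref{thm: main}. Section~\ref{sec: non iid}, which is not needed for that proof, removes the assumption of identical distribution.

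\section{Preliminaries}\label{sec: prelim}

\subsection{Words}
Fix $g$-independent subalgebras $\A_1,\ldots,\A_n$. A \emph{word} $b$ consists of labels $i\in[n]^p$ and centered letters $b_r\in\A_{i_r}$, $r\in[p]$. We write $\tau(b)=\tau(b_1\cdots b_p)$, and give the empty word the value $1$. By (I2), a nonempty word without a contractible pair has value $0$.

If $s<t$ is a contractible pair, we form two shorter words:
\begin{itemize}
 \item $b'$, by deleting $b_s$ and $b_t$;
 \item $b''$, by deleting $b_t$ and replacing $b_s$ with $b_sb_t-\tau(b_sb_t)1$, which keeps the label $i_s$.
\end{itemize}
By (I1), $b_t$ commutes with $b_{s+1},\ldots,b_{t-1}$. Moving it next to $b_s$ gives
\begin{equation}\label{eq: contraction}
 \tau(b)=\tau(b_sb_t)\,\tau(b')+\tau(b'').
\end{equation}

\subsection{Admissible pairings}
For $i\in[n]^p$, let $\ker(i)$ be the partition of $[p]$ into the level sets of $i$. We call $\pi\in P_2(p)$ \emph{admissible} for $i$ if $i$ is constant on each block of $\pi$ and crossing blocks carry labels that are adjacent in $g$. Let $N(i)$ be the number of admissible pairings. The sequences $i$ for which a given $\pi$ is admissible are, by definition, the homomorphisms from $f_\pi$ to $g$. Hence
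\begin{equation}\label{eq: count}
 \sum_{i\in[n]^p}N(i)=\sum_{\pi\in P_2(p)}|\Hom(f_\pi,g)|=n^{p/2}\sum_{\pi\in P_2(p)}\rho(f_\pi,g).
\end{equation}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

All the information we need about mixed moments comes from \eqref{eq: contraction}.

\begin{lemma}\label{lem: main}
Let $\A_1,\ldots,\A_n$ be $g$-independent, let each $a_v\in\A_v$ satisfy $\tau(a_v)=0$ and $\tau(a_v^2)=1$, and let $i\in[n]^p$.
\begin{enumerate}
 \item If some label occurs exactly once in a word $b$, then $\tau(b)=0$.
 \item If every label in $i$ occurs exactly twice, then $\tau(a_{i_1}\cdots a_{i_p})=N(i)$.
 \item If all the $a_v$ have the law of $a$, then $|\tau(a_{i_1}\cdots a_{i_p})|\le C_p$, where $C_p$ depends only on $p$ and that law.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the length. If there is no contractible pair, apply (I2). Otherwise, the label that occurs once in $b$ still occurs once in both $b'$ and $b''$, so both terms of \eqref{eq: contraction} vanish.

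(2) Here $N(i)$ is $1$ if $\ker(i)$ is admissible and $0$ otherwise. We use induction on $p$, both sides being $1$ when $p=0$. Let $b=(a_{i_1},\ldots,a_{i_p})$ with $p>0$.

Suppose that $s<t$ is contractible. The label $i_s$ occurs once in $b''$, so \eqref{eq: contraction} and part (1) give $\tau(b)=\tau(b')$. Deleting the block $\{s,t\}$ does not change $N$ either: a block that crosses it has a point between $s$ and $t$, so its label is adjacent to $i_s$. The induction hypothesis now applies.

Suppose that no pair is contractible, so that $\tau(b)=0$. Take a block $\{s<t\}$ of $\ker(i)$ with $t-s$ minimal. Every position between $s$ and $t$ lies in a block that crosses $\{s,t\}$. If $\ker(i)$ were admissible, the pair $s<t$ would therefore be contractible. Hence $N(i)=0$.

(3) Apply \eqref{eq: contraction} repeatedly, always to the leftmost contractible pair, until no word has one. Every letter that arises is a polynomial in a single $a_v$. The result thus depends only on the law of $a$ and on whether $i_s$ and $i_t$ are equal, adjacent or neither, for each $s<t$. So the moment takes at most $3^{\binom p2}$ values as $n$, $g$ and $i$ vary.
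\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We take $g=g_n$ and write $a_v=a_v^{(n)}$. Expanding $S_n^p$ and using \eqref{eq: count}, we get
\begin{align*}
 \tau(S_n^p)-\sum_{\pi\in P_2(p)}\rho(f_\pi,g_n)
 =\frac1{n^{p/2}}\sum_{i\in[n]^p}\big(\tau(a_{i_1}\cdots a_{i_p})-N(i)\big).
\end{align*}
If some label occurs once in $i$, then $N(i)=0$ and the summand vanishes by Lemma~\ref{lem: main}(1). If every label occurs exactly twice, it vanishes by Lemma~\ref{lem: main}(2). In any other $i$, every label occurs at least twice and one occurs at least three times, so there are at most $(p-1)/2$ distinct labels. Choosing $\ker(i)$ and then the labels, we find at most $p^pn^{(p-1)/2}$ such sequences. Lemma~\ref{lem: main}(3) yields
\begin{equation}\label{eq: rate}
 \Big|\tau(S_n^p)-\sum_{\pi\in P_2(p)}\rho(f_\pi,g_n)\Big|\le\frac{p^p\,\big(C_p+|P_2(p)|\big)}{\sqrt n}.
\end{equation}
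Since $g_n\to w$, it follows that $\tau(S_n^p)\to m_p:=\sum_{\pi\in P_2(p)}\rho(f_\pi,w)$.

Set $m_0=1$. The Hankel matrices $(m_{j+k})_{0\le j,k\le d}$ are positive semidefinite, as limits of the Gram matrices $(\tau(S_n^{j+k}))_{0\le j,k\le d}$. By Hamburger's theorem, $(m_p)$ is the moment sequence of a probability measure on $\R$. Moreover $m_{2p}\le|P_2(2p)|\le(2p)^p$, so $\sum_{p\ge1}m_{2p}^{-1/(2p)}=\infty$, and the measure is unique by Carleman's criterion (see \cite{Akh} for both facts).
\end{proof}

\begin{remark}
The state is assumed faithful and tracial in \cite{CSY}. Neither property was used above, and \eqref{eq: rate} holds for any unital linear functional $\tau$.
\end{remark}

\section{The non-i.i.d.\ case}\label{sec: non iid}

The common law entered only through Lemma~\ref{lem: main}(3), which we now make explicit. Write $\sigma\le\ker(i)$ if $\sigma$ is a partition of $[p]$ such that $i$ takes a constant value $i_V$ on each block $V\in\sigma$. For a word $b$ with labels $i$, let $b_V$ be the product of the letters $b_r$, $r\in V$, in increasing order of $r$, with $b_\varnothing=1$. Put
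\begin{align*}
 M(b)=\max_{\sigma\le\ker(i)}\prod_{V\in\sigma}|\tau(b_V)|.
\end{align*}

\begin{lemma}\label{lem: bound}
Every word $b$ of length $p$ satisfies $|\tau(b)|\le3^pM(b)$.
\end{lemma}

\begin{proof}
This is clear if $b$ is empty or has no contractible pair. Otherwise, let $s<t$ be contractible, and keep the original numbering of positions in $b'$ and $b''$. Adding the block $\{s,t\}$ to a partition for $b'$ shows that $|\tau(b_sb_t)|M(b')\le M(b)$. In a partition for $b''$, let $V$ be the block containing $s$. Since $g$ has no loops, $V$ has no point strictly between $s$ and $t$, and therefore
\begin{align*}
 \tau(b''_V)=\tau(b_{V\cup\{t\}})-\tau(b_sb_t)\,\tau(b_{V\setminus\{s\}}).
\end{align*}
Together with the other blocks, each of these two terms corresponds to a partition $\sigma\le\ker(i)$, so $M(b'')\le2M(b)$. By \eqref{eq: contraction} and induction,
\begin{equation*}
 |\tau(b)|\le(3^{p-2}+2\cdot3^{p-1})M(b)\le3^pM(b).\qedhere
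\end{equation*}
\end{proof}

For positive weights $\alpha_1,\ldots,\alpha_n$ with sum one, the weighted homomorphism density is
\begin{align*}
 \rho(f,(g,\alpha))=\sum_{\phi\in\Hom(f,g)}\prod_{u\in V(f)}\alpha_{\phi(u)}.
\end{align*}
In the next statement $x_v$, $\alpha_v$ and $L_k$ all depend on $n$.

\begin{theorem}\label{thm: non iid}
For each $n$, let $x_1,\ldots,x_n$ be $g_n$-independent, centered and self-adjoint, with positive variances $\alpha_v=\tau(x_v^2)$ of sum one. Suppose that $\rho(f,(g_n,\alpha))\to\rho(f,w)$ for every finite simple graph $f$, and that
\begin{equation}\label{eq: lyapunov}
 L_k:=\sum_{v\in[n]}|\tau(x_v^k)|\longrightarrow0\qquad\text{for every }k\ge3.
\end{equation}
Then every moment of $x_1+\cdots+x_n$ converges to the corresponding moment of $\mu_w$.
\end{theorem}

\begin{proof}
Let $W(i)$ be the sum of $\prod_{V\in\pi}\alpha_{i_V}$ over the pairings $\pi$ admissible for $i$. As in \eqref{eq: count},
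\begin{align*}
 \sum_{i\in[n]^p}W(i)=\sum_{\pi\in P_2(p)}\rho(f_\pi,(g_n,\alpha))\longrightarrow m_p.
\end{align*}
If $\ker(i)\in P_2(p)$, then $\tau(x_{i_1}\cdots x_{i_p})=W(i)$, by Lemma~\ref{lem: main}(2) applied to the variables $x_v/\sqrt{\alpha_v}$. For any other $i$, Lemma~\ref{lem: bound} shows that these two quantities differ by at most $(3^p+|P_2(p)|)\,M(x_{i_1},\ldots,x_{i_p})$. It is thus enough to prove, for each partition $\sigma$ of $[p]$, that
\begin{align*}
 R_\sigma:=\sum_{\substack{i\in[n]^p:\ \sigma\le\ker(i)\\ \ker(i)\notin P_2(p)}}\ \prod_{V\in\sigma}\big|\tau\big(x_{i_V}^{|V|}\big)\big|\longrightarrow0.
\end{align*}
If $\sigma$ is not a pairing, then $R_\sigma\le\prod_{V\in\sigma}L_{|V|}$, which tends to $0$ by \eqref{eq: lyapunov}, as $L_1=0$ and $L_2=1$. If $\sigma$ is a pairing, then two of its blocks carry the same label in every term of the sum. Since $\tau(x_v^2)^2\le\tau(x_v^4)$, we obtain $R_\sigma\le p^2\sum_v\alpha_v^2\le p^2L_4\to0$.
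\end{proof}

\begin{remark}
After normalization, the hypotheses of \cite[Theorem 4.2]{CSY} give $|\tau(x_v^k)|\le c_k\alpha_v^{k/2}$ for some constants $c_k$, and $\max_v\alpha_v\to0$. Then $L_k\le c_k(\max_v\alpha_v)^{k/2-1}\to0$ for $k\ge3$, so that theorem is a special case of Theorem~\ref{thm: non iid}.
\end{remark}

\begin{remark}
Taking $x_v=a_v^{(n)}/\sqrt n$ shows that the common law in Theorem~\ref{thm: main} may depend on $n$, provided its $k$-th moment is $o(n^{k/2-1})$ for every $k\ge3$. Some such condition is necessary. For classically independent variables equal to $\pm\sqrt n$ with probability $1/(2n)$ each and to $0$ otherwise, $\tau(S_n^4)=1+3(n-1)/n\to4$, whereas the Gaussian fourth moment is $3$.
\end{remark}

\end{document}
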